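# The Optimal Size of Simple Strategies for Large Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Lipton and Young, and independently Althöfer, showed that in a zero-sum game with payoffs in $[0,1]$, a player facing $c$ pure strategies can come within $\epsilon$ of the value by playing uniformly from a multiset of size $\ln(c)/2\epsilon^2$. Discrepancy theory lowers the logarithm to $\ln(2+c\epsilon^2)$, but loses a constant factor. We determine the optimal size asymptotically.

(1) A multiset of size $(\ln(1+c\epsilon^2)+O(1))/2\epsilon^2$ always suffices.

(2) If the value is $v$ and $\epsilon$ is at most a small constant times $\min(v,1-v)$, size $(\ln(1+cD)+O(1))/D$ suffices, where $D$ is the relative entropy of $v+\epsilon$ from $v$. For values near $0$ or $1$ this improves the earlier bounds by as much as a factor of order $\ln c$.

(3) For every value $v$, the second bound is optimal up to a factor $1+o(1)$ as $cD\to\infty$. Hence the first is optimal as $\epsilon\to0$ and $c\epsilon^2\to\infty$.

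## 1 Introduction

An optimal mixed strategy for a large game may use far too many pure strategies to write down. Lipton and Young [12] and Althöfer [2] showed that a slightly suboptimal one need not. If payoffs lie in $[0,1]$ and the opponent has $c$ pure strategies, then $k\ge\ln(c)/2\epsilon^2$ samples from an optimal strategy can form a strategy that is within $\epsilon$ of optimal.

Sampling is not the best way to choose the multiset. Spencer's theorem [20] gives $k=O(\ln(2+c\epsilon^2)/\epsilon^2)$; see Reis and Rothvoss [18]. This has a smaller logarithm but a much larger constant, so neither bound implies the other. We prove a bound with the advantages of both, and show that it is asymptotically exact.

**Simpler strategies for all games.** Theorem 2 shows that
$$k\ \ge\ \frac{\ln(1+c\epsilon^2)+C}{2\epsilon^2}$$
suffices, for an absolute constant $C$. For example, if $\epsilon=c^{-\alpha}$ with $0<\alpha<1/2$, the bound of [12] shrinks by the factor $1-2\alpha+o(1)$.

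**Games with value near 0 or 1.** For a game of value $v$, write $\nu=\min(v,1-v)$ and
$$D=\mathrm{KL}(v+\epsilon\,\|\,v)=(v+\epsilon)\ln\frac{v+\epsilon}{v}+(1-v-\epsilon)\ln\frac{1-v-\epsilon}{1-v}.$$
Sampling, analyzed by Chernoff's bound, gives $k\approx\ln(c)/D$. Theorem 3 shows that, for $\epsilon\le\nu/C$,
$$k\ \ge\ \frac{\ln(1+cD)+C}{D}$$
suffices. This can change the order of magnitude. When $v=c^{-1/3}$ and $\epsilon=c^{-2/3}$, sampling gives $O(c\ln c)$, Spencer's theorem gives $O(c^{7/6})$, and Theorem 3 gives $O(c)$.

**A matching lower bound.** Theorem 12 gives games of each value $v$ that require $k\ge(1-o(1))\ln(cD)/D$. The upper and lower bounds differ only in their second-order terms.

**The method.** We choose all but $O(1/D)$ of the rows by minimizing a modified moment generating function, subject to hard limits on the payoffs. This preserves Chernoff's exponent. We round the remainder using the theorem behind the recent proof of the Komlós conjecture [7]. A constant factor lost at that stage costs only $O(1/D)$ rows.

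That theorem needs vectors of small norm, and the rows of a game need not have small norm. We get around this by re-weighting the rows, which is possible because payoffs need to be bounded on only one side. The proofs establish existence; we make no claim about running time.

## 2 Other Related Work

**Upper bounds.** The reduction from sparse convex combinations to discrepancy by repeated halving comes from Lovász, Spencer and Vesztergombi [13] and was developed in [6, 18]. Its errors add over the levels, so it loses a constant factor. For instance, Reis and Song [19] recently bounded the discrepancy of matrices in $[-1,1]^{d\times n}$ by $\sqrt{3n\operatorname{arsinh}(10d/n)}+4$. Direct substitution into the halving argument gives a leading constant of about $8.7$, where ours is $1/2$.

For covering programs, Srinivasan [21] improved randomized rounding in a way that corresponds to replacing $\ln c$ by $\ln(c\nu)$, up to constant factors. In the example above this logarithm is still of order $\ln c$.

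**Lower bounds.** Althöfer [2] showed that logarithmic size is necessary. Klein and Young [10] used random matrices to prove a bound of order $v\ln(c)/\epsilon^2$ in a restricted range of parameters. We also use random matrices, but obtain the exact leading term.

**Techniques.** Our main external tool is the signing theorem of Guo, Fang and Lu [7]; see also Karingula and Lovett [9]. Akbas and Sra [1] restated it in terms of Fisher information and applied it to a Gaussian density multiplied by a barrier. Lemma 5 uses their construction with a barrier that is flat near the origin.

The potential in Lemma 10 modifies the pessimistic estimators of [17, 23]. Moving within the subspace that preserves tight constraints goes back to Beck and Fiala [4]. That idea is combined with concentration or second-order estimates in [3, 11, 14, 15].

## 3 Simple Strategies

A game is an $r\times c$ matrix $M$ with columns $M_j$. The row player, Min, pays $x\cdot M_j$ when playing the distribution $x$ against column $j$. The value is $\mathcal V(M)=\min_x\max_j x\cdot M_j$. We state results for Min; for the column player, apply them to $1-M^{\mathsf T}$. Constants hidden by asymptotic notation are absolute.

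**Definition 1.** The *mass* of $x\in\mathbb R^r_{\ge0}$ is $\sum_ix_i$. We identify a multiset of rows with its vector of multiplicities. A strategy is *$k$-uniform* if it equals $z/k$ for a multiset $z$ of size $k$.

**Definition 2.** A *centered game* consists of a matrix $U\in[0,1]^{r\times c}$, a number $\nu\in(0,1/2]$, a distribution $p$ with $p\cdot U_j=\nu$ for all $j$, and a sign $\sigma\in\{-1,1\}$. Its payoffs are $A_{ij}=\sigma(U_{ij}-\nu)$, so that $p\cdot A_j=0$.

A *profile* for it is a $C^2$ function $g$ on $[0,1/2]$ with $g(0)=g'(0)=0$ such that, for all $\lambda\in[0,1/2]$ and all $j$,
$$\nu/8\le g''(\lambda)\le2\nu\qquad\text{and}\qquad\sum_ip_ie^{\lambda A_{ij}}\le e^{g(\lambda)}.$$

Any game with payoffs in $[0,1]$ and value at most $v\in(0,1)$ can be centered. Take an optimal $p$, and raise entries, keeping them at most $1$, until $p\cdot M_j=v$ for every $j$. This only hurts Min. Put $(U,\sigma)=(M,1)$ if $v\le1/2$, and $(U,\sigma)=(1-M,-1)$ otherwise. Then $\nu=\min(v,1-v)$ and $A=M-v$.

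Both main theorems follow from the next proposition, which is proved in Section 4. Sampling would give it with $\ln c$ in place of $\ln(1+c/n)$.

**Proposition 1.** *There are absolute constants $K\ge2$ and $C_0$ with the following property. Consider a centered game with profile $g$. Let $0<\theta\le1/(2K)$ and $n=\lceil16/(\nu\theta^2)\rceil$. For every integer $k\ge n$, some multiset $z$ of size $k$ satisfies*
$$\theta\,z\cdot A_j\ \le\ k\,g(\theta)+\ln(1+c/n)+C_0\qquad\text{for all }j.$$

From now on $C$ is a sufficiently large absolute constant.

### 3.1 Simple strategies for all games.

**Theorem 2.** *For every game $M$, every $\epsilon>0$ and every integer $k\ge(\ln(1+c\epsilon^2)+C)/2\epsilon^2$, some $k$-uniform strategy $x$ satisfies*
$$\max_jx\cdot M_j\ \le\ \mathcal V(M)+\epsilon(M_{\max}-M_{\min}),$$
*where $M_{\max}$ and $M_{\min}$ are the extreme entries of $M$. More strongly, for every strategy $p$ there is a $k$-uniform $x$ with $|x\cdot M_j-p\cdot M_j|\le\epsilon(M_{\max}-M_{\min})$ for all $j$.*

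**Proof.** It suffices to prove the second statement with $M_{\min}=0$ and $M_{\max}=1$.

If $\epsilon>1/(16K)$, draw $k$ independent samples from $p$. By Hoeffding's inequality [8], they fail with probability at most $2ce^{-2k\epsilon^2}$. This is less than $1$ once $C>\ln(512K^2)$.

Otherwise, let $U$ have the $2c$ columns $\frac12\pm\frac12(M_j-p\cdot M_j)$, with $\nu=1/2$ and $\sigma=1$. Each column of $A$ has its entries in an interval of length $1/2$. By Hoeffding's lemma, $g(\lambda)=\lambda^2/32$ is a profile.

Take $\theta=8\epsilon$. Then $g(\theta)=2\epsilon^2$ and $n=\lceil1/(2\epsilon^2)\rceil\le k$. Proposition 1 gives a multiset $z$ such that, for all $2c$ columns,
$$8\epsilon\,z\cdot A_j\le2k\epsilon^2+\ln(1+4c\epsilon^2)+C_0\le4k\epsilon^2 .$$
Thus $z\cdot A_j\le k\epsilon/2$, and $x=z/k$ is as required. ∎

This bound is smaller than that of [12] whenever $c$ and $1/\epsilon$ both exceed an absolute constant.

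### 3.2 Simple strategies for games of a given value.

**Theorem 3.** *Let $M$ have payoffs in $[0,1]$ and value at most $v\in(0,1)$. Let $0<\epsilon\le\min(v,1-v)/C$ and $D=\mathrm{KL}(v+\epsilon\|v)$. For every integer $k\ge(\ln(1+cD)+C)/D$, some $k$-uniform strategy pays at most $v+\epsilon$ against every column.*

**Proof.** Center the game and put $g(\lambda)=\ln(1-v+ve^\lambda)-\lambda v$. Convexity of the exponential gives $\sum_ip_ie^{\lambda A_{ij}}\le e^{g(\lambda)}$. Also, for $0\le\lambda\le1/2$,
$$g''(\lambda)=\frac{v(1-v)e^\lambda}{(1-v+ve^\lambda)^2}\in[\nu/4,\,2\nu].$$
So $g$ is a profile.

Choose $\theta$ with $g'(\theta)=\epsilon$. Then $\theta\le4\epsilon/\nu\le1/(2K)$, and
$$D=\theta\epsilon-g(\theta)=\int_0^\theta\lambda g''(\lambda)\,d\lambda\in[\nu\theta^2/8,\ \nu\theta^2].$$
Hence $k\ge n$ and $c/n\le cD$. Proposition 1 gives $\theta\,z\cdot A_j\le kg(\theta)+kD=k\theta\epsilon$ for all $j$. ∎

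## 4 Choosing the Rows

We first show how to round a fractional strategy of small mass. We then show how to choose all the other rows.

### 4.1 Signing and halving.

We use the following result of Guo, Fang and Lu [7, Corollary 2.3], in the form given by Akbas and Sra [1, Section 3.1].

**Theorem 4** ([7, 1]). *Let $\Omega\subseteq\mathbb R^m$ be open, convex and symmetric about the origin. Let $\rho\in W^{1,1}(\mathbb R^m)$ be a probability density vanishing outside $\Omega$, whose Fisher information matrix $J=\int_{\rho>0}\nabla\rho\,\nabla\rho^{\mathsf T}/\rho$ is finite and positive definite. If every diagonal entry of $J$ is less than $1/9$, then $\Omega$ contains a point of $\{-1,1\}^m$.*

**Lemma 5.** *There is an absolute constant $K_1\ge1$ with the following property. Let $a_1,\dots,a_c\in\mathbb R^m$ be nonzero, and let $b_1,\dots,b_c>0$. Suppose that, for every coordinate $q$,*
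$$\sum_j\frac{a_{jq}^2}{b_j^2}\exp\left(-\frac{b_j^2}{K_1\|a_j\|_2^2}\right)\le\frac1{K_1}.$$
*Then some $\chi\in\{-1,1\}^m$ has $|a_j\cdot\chi|\le b_j$ for all $j$.*

**Proof.** For $|y|<1$ let
$$\psi(y)=\frac{\max(|y|-1/2,\,0)^3}{1-|y|}.$$
This function is even, convex and $C^2$, and $\psi''$ is nondecreasing in $|y|$. Let $f=e^{-\psi}$ on $(-1,1)$ and $f=0$ elsewhere. Then $f$ is log-concave and $C^2$, and both $(\psi')^2f$ and $\psi''f$ are bounded. Put $I=\int_{-1}^1\psi''f$.

Let $X$ have density
$$\rho(x)\ \propto\ e^{-\|x\|_2^2/32}\prod_jf(a_j\cdot x/b_j),$$
which vanishes outside $\Omega=\{x:|a_j\cdot x|<b_j\text{ for all }j\}$. Write $Y_j=a_j\cdot X/b_j$. The derivatives of $\rho$ of order at most two are integrable, so integration by parts gives
$$J=\mathbb E\,\nabla^2(-\ln\rho)(X)=\frac1{16}\mathrm{Id}+\sum_j\mathbb E[\psi''(Y_j)]\,\frac{a_ja_j^{\mathsf T}}{b_j^2}.$$

Fix $j$, and let $\tau=b_j^2/(16\|a_j\|_2^2)$. Integrating out the directions orthogonal to $a_j$ shows that $Y_j$ has density proportional to $e^{-\tau y^2/2}f(y)h(y)$. Here $h$ is even, and it is log-concave because marginals of log-concave functions are log-concave [16].

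Thus $h$ is nonincreasing in $|y|$, while $\psi''$ is nondecreasing in $|y|$. By Chebyshev's association inequality, dropping the factor $h$ can only increase the mean of $\psi''$. Since $\psi=0$ on $[-1/2,1/2]$,
$$\mathbb E\,\psi''(Y_j)\le\frac{\int_{-1}^1\psi''f\,e^{-\tau y^2/2}\,dy}{\int_{-1/4}^{1/4}e^{-\tau y^2/2}\,dy}\le\frac{Ie^{-\tau/8}}{\frac12e^{-\tau/32}}\le2I\exp\left(-\frac{b_j^2}{200\|a_j\|_2^2}\right).$$
With $K_1=\max(200,50I)$ we get $J_{qq}\le\frac1{16}+\frac1{25}<\frac19$, and Theorem 4 applies. ∎

Fix $K_2=9K_1$ and $K=12K_2$.

**Lemma 6.** *Let $U\in[0,1]^{r\times c}$, let $x\ge0$ have positive integer mass $m$, and let $s_1,\dots,s_c>0$. Suppose that every row $i$ in the support of $x$ satisfies*
$$\sum_j\frac{U_{ij}}{s_j^2}\exp\left(-\frac{s_j^2}{K_2(x\cdot U_j+s_j)}\right)\le\frac1{K_2}.$$
*Then some multiset $z$ of size $m$ has $|(z-x)\cdot U_j|\le s_j$ for all $j$.*

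**Proof.** Call $x\cdot U_j$ the *load* of column $j$. For a large integer $T$, approximate $x$ by a nonnegative vector whose entries are multiples of $2^{-T}$. We can do so without changing the mass or enlarging the support, and while changing the load of each column $j$ by at most $s_j/6$.

For $\ell=T,\dots,1$ we pass from multiples of $2^{-\ell}$ to multiples of $2^{1-\ell}$, changing the load of column $j$ by at most $b_j=2^{-\ell/2}s_j/3$. Since $\frac16+\frac13\sum_{\ell\ge1}2^{-\ell/2}<1$, this proves the lemma. It also shows inductively that the load stays below $x\cdot U_j+s_j$.

At step $\ell$, view the current vector as $2^\ell m$ rows, with repetition, each of weight $2^{-\ell}$. Pair these rows arbitrarily. For a pair $q=(i,i')$, put $a_{jq}=2^{-\ell}(U_{ij}-U_{i'j})$. Keeping one row of each pair and doubling its weight changes the load of column $j$ by $a_j\cdot\chi$, where $\chi$ is a sign vector of our choice. Columns with $a_j=0$ can be ignored.

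Because $(U_{ij}-U_{i'j})^2\le U_{ij}+U_{i'j}$, we have $\|a_j\|_2^2\le2^{-\ell}(x\cdot U_j+s_j)$. Therefore
$$\frac{b_j^2}{\|a_j\|_2^2}\ge\frac{s_j^2}{9(x\cdot U_j+s_j)},\qquad\frac{a_{jq}^2}{b_j^2}\le\frac{9\cdot2^{-\ell}(U_{ij}+U_{i'j})}{s_j^2}.$$
The sum in Lemma 5 is then at most $18\cdot2^{-\ell}/K_2\le1/K_1$, and that lemma supplies $\chi$. ∎

### 4.2 Re-weighting the rows.

Lemma 6 imposes a condition on every row. For one-sided bounds, a single condition on the columns is enough. The reason is that, at the minimum of a barrier function, all rows in use have the same weighted sum.

**Lemma 7.** *Let $U\in[0,1]^{r\times c}$, $\sigma\in\{-1,1\}$ and $0<\theta\le1/K$. Let $\mu\ge0$ have positive integer mass $m$, and write $\Lambda_j=\mu\cdot U_j$. Suppose that*
$$b_j\ge\max(1/\theta,\ K\theta\Lambda_j)\ \text{ for all }j,\qquad\text{and}\qquad\sum_je^{-\theta b_j}\le m.$$
*Then some multiset $z$ of size $m$ has $\sigma(z-\mu)\cdot U_j\le b_j$ for all $j$.*

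**Proof.** For $x\ge0$ of mass $m$, define the slack $s_j(x)=b_j-\sigma(x-\mu)\cdot U_j$. For $s>0$ let
$$w_j(s)=\frac1{s^2}\exp\left(-\frac{s^2}{K_2(\Lambda_j+b_j+2s)}\right).$$
Among the $x$ whose slacks are all positive, minimize $\sum_j\int_{s_j(x)}^\infty w_j(s)\,ds$. The point $\mu$ is feasible, and the objective tends to infinity when a slack tends to zero. So a minimizer $x$ exists. Abbreviate $s_j=s_j(x)$ and $w_j=w_j(s_j)$.

Moving from $x$ toward $\mu$ cannot decrease the objective. Hence
$$\sum_jw_jb_j\le\sum_jw_js_j.\tag{1}$$

The function $s\,w_j(s)$ is decreasing, and $\Lambda_j+2b_j\le3b_j/(K\theta)$. So if $s_j\ge b_j/2$, then
$$w_js_j\le\frac2{b_j}\exp\left(-\frac{b_j^2}{4K_2(\Lambda_j+2b_j)}\right)\le2\theta e^{-\theta b_j}.$$
By (1), the terms with $s_j<b_j/2$ contribute at most half of $\sum_jw_js_j$. It follows that both sides of (1) are at most $4\theta m$.

For either sign $\sigma$, we have $x\cdot U_j\le\Lambda_j+b_j+s_j$. Using $\Lambda_j\le b_j/(K\theta)$, we obtain
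$$\sum_jw_j\,x\cdot U_j\le\left(\frac1{K\theta}+2\right)4\theta m\le\frac{12m}K=\frac m{K_2}.\tag{2}$$

The derivative of the objective with respect to $x_i$ is $\sigma\sum_jw_jU_{ij}$. Mass can be moved in either direction between two rows in the support of $x$, so $\sum_jw_jU_{ij}$ is the same for all these rows. By (2), the common value is at most $1/K_2$.

Since $x\cdot U_j+s_j\le\Lambda_j+b_j+2s_j$, the hypothesis of Lemma 6 holds for $x$ and the $s_j$. The resulting multiset satisfies
$$\sigma(z-\mu)\cdot U_j\le\sigma(x-\mu)\cdot U_j+s_j=b_j.\qquad∎$$

Lemma 7 needs extra slack for heavily loaded columns. We create that slack by exchanging a little mass with $p$.

**Lemma 8.** *Consider a centered game. Let $0<\theta\le1/(2K)$, and let $n$ be a positive integer. Let $x\ge0$ have integer mass $m\le n$, and let $d_j\ge0$ satisfy $\sum_je^{-\theta d_j}\le n$. Then some multiset $z$ of size $m+n$ satisfies*
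$$z\cdot A_j\le x\cdot A_j+d_j+1/\theta+4K\theta\nu n\qquad\text{for all }j.$$

**Proof.** Put $\kappa=2K\theta\le1$ and
$$\mu=(1-\sigma\kappa)x+(n+\sigma\kappa m)p.$$
This vector is nonnegative and has mass $m+n$. It satisfies
$$\mu\cdot U_j\le2(x\cdot U_j+n\nu),\qquad\mu\cdot A_j=x\cdot A_j-\kappa\,x\cdot U_j+\kappa m\nu.$$
So Lemma 7 applies with $b_j=d_j+1/\theta+\kappa(x\cdot U_j+n\nu)$. As $z$ and $\mu$ have equal mass,
$$z\cdot A_j\le\mu\cdot A_j+b_j=x\cdot A_j+d_j+1/\theta+\kappa\nu(m+n).$$
Finally, $\kappa\nu(m+n)\le4K\theta\nu n$. ∎

This already gives a bound for games with few columns. Spencer's theorem would give the error $O(\sqrt c/k)$ here.

**Theorem 9.** *Let $M$ have payoffs in $[0,1]$ and value at most $v\in(0,1)$, and let $\nu=\min(v,1-v)$. For every integer $k\ge c$, some $k$-uniform strategy pays at most $v+C(1+\sqrt{c\nu})/k$ against every column.*

**Proof.** Center the game. By Carathéodory's theorem we may assume that $p$ uses at most $c+1$ rows. Then the fractional part $x$ of $(k-c)p$ has integer mass at most $c$.

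Apply Lemma 8 with $n=c$, $d_j=0$ and $1/\theta=2K(1+\sqrt{c\nu})$, and add the integer part of $(k-c)p$. The result is a multiset $z$ of size $k$ with
$$z\cdot A_j\le1/\theta+4K\theta\nu c\le(2K+2)(1+\sqrt{c\nu}).\qquad∎$$

### 4.3 Choosing most rows at no loss.

We fill the positions of the multiset with distributions on rows, and arrange that few of them are mixed. A distribution is *mixed* if it uses more than one row.

**Lemma 10.** *Consider a centered game with profile $g$. Let $0<\theta\le1/4$ and $1<\beta\le2$, and let $N$ be a positive integer. Given real numbers $y_1,\dots,y_c\le H$, put*
$$\Phi=e^{Ng(\beta\theta)}\sum_je^{y_j}.$$
*There are distributions $\pi_1,\dots,\pi_N$ on the rows such that, with $y_j'=y_j+\theta\sum_s\pi_s\cdot A_j$:*

1. *$y'_j\le H$ for all $j$;*
2. *$\sum_je^{y'_j}\le\Phi$;*
3. *at most $\frac\beta{\beta-1}\Phi e^{-H}$ of the $\pi_s$ are mixed.*

**Proof.** Merge equal rows, so that the rows of $A$ are distinct. Define
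$$E_{js}=\sum_i\pi_s(i)e^{\beta\theta A_{ij}},\qquad\phi_j=e^{y_j}\prod_sE_{js}^{1/\beta}.$$
Minimize $F=\sum_j\phi_j$ over the polytope of tuples $(\pi_1,\dots,\pi_N)$ satisfying (1) of the statement. The tuple $(p,\dots,p)$ is feasible and $g\ge0$, so the minimum is at most $\Phi$.

Jensen's inequality gives $e^{y'_j}\le\phi_j$, which proves the second claim. It also shows that the set $T=\{j:y'_j=H\}$ has size at most $\Phi e^{-H}$.

Suppose that $m\ge1$ of the distributions are mixed. For each mixed $\pi_s$, pick two rows $i_s\ne i_s'$ in its support, and consider moving mass $\xi_s$ from $i_s'$ to $i_s$. The vectors $\xi\in\mathbb R^m$ that preserve $y'_j$ for every $j\in T$ form a subspace $W$ of dimension at least $m-|T|$. All small moves in $W$ are feasible, so the Hessian of $F$ is nonnegative on $W$.

Put
$$h_{js}=\frac{e^{\beta\theta A_{i_sj}}-e^{\beta\theta A_{i'_sj}}}{E_{js}},\qquad G_{ss'}=\sum_j\phi_jh_{js}h_{js'}.$$
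The second derivative of $F$ in the direction $\xi$ is
$$\sum_j\phi_j\left[\frac1{\beta^2}\Big(\sum_s\xi_sh_{js}\Big)^2-\frac1\beta\sum_s\xi_s^2h_{js}^2\right]=\frac1{\beta^2}\,\xi^{\mathsf T}(G-\beta\Delta)\xi,$$
where $\Delta$ is the diagonal part of $G$. The diagonal entries are positive because the rows are distinct.

The matrix $\Delta^{-1/2}G\Delta^{-1/2}$ is positive semidefinite and has trace $m$. By the Courant–Fischer theorem, at least $\dim W$ of its eigenvalues are at least $\beta$. Hence $\beta(m-|T|)\le m$, which gives the third claim. ∎

Taking $\beta$ larger leaves fewer mixed distributions, but raises the potential. Far from the last position few constraints can be tight, so there we can take $\beta$ very close to $1$.

**Proof of Proposition 1.** The definitions give $n\nu\theta^2\le17$ and $ng(\theta)\ge1$. For $1<\beta\le2$ they also give
$$n\big(g(\beta\theta)-g(\theta)\big)\le4(\beta-1)n\nu\theta^2\le68(\beta-1).\tag{3}$$
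Set $H=kg(\theta)+\ln(1+c/n)+139$, and start with $y_j=0$ for all $j$.

Divide $k-n$ positions into blocks of size $n$, allowing the first block to be shorter. Number the blocks backward, so that block $\ell$ is followed by $\ell$ full blocks. Fill the blocks in order using Lemma 10, taking $\beta=1+2^{-\ell}$ in block $\ell$, and replacing $y$ by $y'$ each time.

Let $\Phi_\ell$ be the value of $\Phi$ for block $\ell$. By (3) and the second claim of Lemma 10,
$$\Phi_\ell\le c\,\exp\big((k-n-\ell n)g(\theta)+136\big),\qquad\text{so}\qquad\Phi_\ell e^{-H}\le ne^{-\ell-3}.$$
The total number $m$ of mixed distributions is therefore at most
$$\sum_{\ell\ge0}2^{\ell+1}ne^{-\ell-3}<n.$$
At the end, $y_j\le H$ for all $j$, and $\sum_je^{y_j-H}\le n$. These facts also hold if $k=n$ and there are no blocks.

Let $z_0$ be the multiset formed by the $k-n-m$ unmixed distributions, and let $x$ be the sum of the mixed ones. Then $y_j=\theta(z_0+x)\cdot A_j$. Apply Lemma 8 to $x$ with $d_j=(H-y_j)/\theta$, obtaining a multiset $z_1$ of size $m+n$. The multiset $z=z_0+z_1$ has size $k$, and
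$$\theta\,z\cdot A_j\le y_j+\theta d_j+1+4K\theta^2\nu n\le H+1+68K.$$
This proves the proposition with $C_0=140+68K$. ∎

## 5 Games with No Simpler Strategies

In this section $\nu=\min(v,1-v)$, $0<\epsilon\le\nu/4$ and $D=\mathrm{KL}(v+\epsilon\|v)$. We use the identity
$$\mathrm{KL}(t\|s)=\int_s^t\frac{t-y}{y(1-y)}\,dy.\tag{4}$$
It implies that $D=\Theta(\epsilon^2/\nu)$ and $D\le\nu$.

We also use the $\delta$-net theorem [5]. Given a family of subsets of a finite probability space with VC-dimension $d\ge1$, some set of $O((d/\delta)\ln(2/\delta))$ points meets every member of measure at least $\delta$.

We begin with values that are not too close to $0$ or $1$.

**Lemma 11.** *Let $\eta>0$ be sufficiently small. Suppose that $\nu\ge\eta/2$, and that $k$ is an integer with $\eta^{-4}/2\le kD\le2\eta^{-4}$. There is a 0/1 game with at most $k\exp(kD+O(\eta^{-3}))$ columns such that:*

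- *the uniform strategy pays at most $v$ against every column;*
- *every strategy supported on at most $k$ rows pays more than $v+\epsilon$ against some column.*

**Proof.** Let $t=v+\epsilon$, $v_0=v-\eta\epsilon$ and $r=\lceil4k/\eta\rceil$. Call $\xi\in\{0,1\}^r$ *admissible* if $\sum_i\xi_i\le vr$. Under the distribution $P$, let the bits of $\xi$ be independent with mean $v_0$.

Fix a strategy $x$ supported in a set $S$ of $k$ rows. Let $Q$ be obtained from $P$ by changing the means on $S$ to $t$. We make three estimates under $Q$.

(i) The variable $X=x\cdot\xi-t$ has mean zero. With $\omega=t(1-t)\le1/4$, we have
$$\mathbb EX^2=\omega\|x\|_2^2,\qquad\mathbb EX^4\le(\omega+3\omega^2)\|x\|_2^4\le2\omega\|x\|_2^4.$$
The Cauchy–Schwarz and Hölder inequalities give
$$Q(X>0)\ge\frac{(\mathbb E|X|)^2}{4\,\mathbb EX^2}\ge\frac{(\mathbb EX^2)^2}{4\,\mathbb EX^4}\ge\frac\omega8=\Omega(\eta).$$

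(ii) The sum $\sum_i\xi_i$ has mean $vr-\eta\epsilon r+(1+\eta)\epsilon k\le vr-2\epsilon k$ and variance $O(\nu r)$. By Chebyshev's inequality, $\xi$ is inadmissible with probability $O(1/(\eta kD))=O(\eta^3)$.

(iii) Let $R=\ln(Q(\xi)/P(\xi))$. By (4), its mean is $k\,\mathrm{KL}(t\|v_0)=kD(1+O(\eta))$. Its variance is
$$k\omega\ln^2\frac{t(1-v_0)}{v_0(1-t)}=O(kD).$$
So $R$ exceeds its mean by more than $\eta^{-3}$ with probability $O(\eta^2)$.

Together these show that, with $Q$-probability $\Omega(\eta)$, the vector $\xi$ is admissible, $x\cdot\xi>t$, and $R\le kD+O(\eta^{-3})$. Hence
$$P(x\cdot\xi>t\mid\xi\text{ is admissible})\ \ge\ \delta,\qquad\text{where }\delta=\exp(-kD-O(\eta^{-3}))$$
does not depend on $x$.

For fixed $S$, the sets $\{\xi:x\cdot\xi>t\}$ are halfspaces in $k$ coordinates, so they have VC-dimension at most $k+1$. If the union of these families over all $S$ shatters $d>k$ points, Sauer's lemma gives
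$$2^d\le(er/k)^k\,\big(ed/(k+1)\big)^{k+1}.$$
So the union has VC-dimension $O(k\ln(1/\eta))$. Take a $\delta$-net of admissible vectors as the columns of the game. ∎

**Theorem 12.** *There is an absolute constant $C_1$ such that the following holds whenever $0<\epsilon\le\nu/4$ and $L=\ln(cD)$ is sufficiently large. Some game with $c$ columns, payoffs in $[0,1]$ and value $v$ has no $k$-uniform strategy guaranteeing $v+\epsilon$, for any*
$$k\le k_0=\frac{L-C_1L^{3/4}}D.$$

**Proof.** Put $\eta=L^{-1/4}$ and $B=\max(1,\lfloor\eta/\nu\rfloor)$. We combine $B$ copies of a game from Lemma 11.

Let $\nu'=B\nu$ and $\epsilon'=B\epsilon$. Then $\eta/2\le\nu'\le1/2$, and $\nu'\le\eta$ if $B>1$. If $v\le1/2$, put $\sigma=1$ and $v'=\nu'$. Otherwise put $\sigma=-1$ and $v'=1-\nu'$. By (4),
$$D':=\mathrm{KL}(v'+\epsilon'\|v')=B\int_0^\epsilon\frac{(\epsilon-s)\,ds}{(\nu+\sigma s)\big(1-B(\nu+\sigma s)\big)}=(1+O(\eta))BD.$$

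Let $k'=\lceil k_0/B\rceil$. Since $BD\le1$, we have $k'D'=k_0D+O(L^{3/4})$ and $Bk'\le(L+1)/D$. Lemma 11 therefore applies to $v',\epsilon',k'$ and gives a game $M'$.

Let $U'=M'$ if $\sigma=1$, and $U'=1-M'$ otherwise. Let $U$ be block diagonal with $B$ copies of $U'$. Set $M=U$ if $\sigma=1$, and $M=1-U$ otherwise. The number of columns of $M$ is at most
$$Bk'\exp\big(k'D'+O(L^{3/4})\big)\le\frac1D\exp\big(L-C_1L^{3/4}+O(L^{3/4})\big).$$
This is less than $c$ if $C_1$ is large enough.

The uniform strategy pays at most $v$ against every column of $M$. Add constant columns with payoff $v$ until there are $c$ columns. The value is now exactly $v$.

Consider a multiset of $k\le k_0$ rows.

If $\sigma=1$, some block contains at least $h=\lceil k/B\rceil$ of its elements, and $h\le k'$. By Lemma 11, the sum of some column of $U$ over $h$ of these elements exceeds $h(\nu'+\epsilon')\ge k(\nu+\epsilon)$.

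If $\sigma=-1$, some block contains exactly $h$ elements, where $h\le k/B$. If $h=0$, every column of $U$ in that block has sum zero over the multiset. Otherwise Lemma 11 gives a column in that block with sum less than $h(\nu'-\epsilon')\le k(\nu-\epsilon)$.

In each case the multiset pays more than $v+\epsilon$ on average against that column of $M$. ∎

When $\nu>L^{-1/4}$ there is only one block. The lower bound then holds for all strategies supported on at most $k_0$ rows, whether uniform or not.

**Definition 3.** Let $k^*(c,v,\epsilon)$ be the least $k$ such that every game with $c$ columns, payoffs in $[0,1]$ and value $v$ has a $k$-uniform strategy guaranteeing $v+\epsilon$.

**Corollary 13.** *Uniformly over $0<v<1$ and $0<\epsilon\le\nu/C$, as $L=\ln(cD)\to\infty$,*
$$L-O(L^{3/4})\ \le\ D\cdot k^*(c,v,\epsilon)\ \le\ L+O(1).$$
*Moreover, as $\epsilon\to0$ and $c\epsilon^2\to\infty$,*
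$$\max_vk^*(c,v,\epsilon)=(1+o(1))\,\frac{\ln(c\epsilon^2)}{2\epsilon^2}.$$

**Proof.** The first statement combines Theorems 3 and 12. For the second, use Theorem 2 and the case $v=1/2$ of Theorem 12, where $D=2\epsilon^2(1+O(\epsilon^2))$. ∎

## 6 Randomized Programs and Anti-checkers

Following Yao [22], let the rows be a finite class $\mathcal P$ of programs and the columns a finite set $\mathcal I$ of inputs. Let the payoff be $1$ when the program errs on the input, and $0$ otherwise. Lipton and Young [12] used simple strategies in this game to obtain randomized programs with few random choices. They also obtained *anti-checkers*, which are small multisets of inputs on which every program in the class errs often.

Theorem 3 reduces the size of both objects when the error probability must be preserved to within a small relative error.

**Corollary 14.** *Let $0<v\le1/2$ and $0<\delta\le1/C$, and write*
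$$k(N)=\big(2(1-v)+O(\delta)\big)\,\frac{\ln(1+N\delta^2v)+O(1)}{\delta^2v}.$$

1. *Suppose that some distribution on $\mathcal P$ errs with probability at most $v$ on every input. Then there is a multiset of at most $k(|\mathcal I|)$ programs such that, on every input, at most a fraction $(1+\delta)v$ of them err.*
2. *Suppose that, under some distribution on $\mathcal I$, every program errs with probability at least $v$. Then there is a multiset of at most $k(|\mathcal P|)$ inputs such that every program errs on at least a fraction $(1-\delta)v$ of them.*

**Proof.** Apply Theorem 3 with $\epsilon=\delta v$, first to $M$ and then to $1-M^{\mathsf T}$. By (4), in both cases $D=(1+O(\delta))\,\delta^2v/(2(1-v))$. ∎

Sampling gives the same statements with $\ln N$ in place of $\ln(1+N\delta^2v)$. The saving is negligible for constant $\delta$ and $v$. It is a constant factor when $\delta^2v=N^{-\alpha}$ with $0<\alpha<1$, and a factor of order $\ln N$ when $\delta^2v=\Theta(1/N)$.
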